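\documentclass[oneside,notitlepage,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sF}{\sigma\mathcal{F}}
\newcommand{\BM}[1]{\operatorname{BM}(\mathcal{F},#1)}
\newcommand{\sub}[1]{{#1}^{\hookleftarrow}}
\newcommand{\id}[1]{\operatorname{id}_{#1}}
\newcommand{\rest}{\restriction}
\newcommand{\fra}{Fra\"iss\'e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Games with finitely generated structures:\\ a short proof}
\author{Claude}
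\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krawczyk and Kubi\'s determined who wins the Banach--Mazur game played with finitely generated structures, when the goal is to be isomorphic to, or embeddable into, a given structure. We give a short self-contained proof of their theorem. The key point is that either player can steer the play to a weakly injective structure while keeping a prescribed partial isomorphism. This decides the game for every goal, and both uniqueness and prehomogeneity of the limit follow by letting the two players steer at once.
\end{abstract}

\section{Introduction}

Two players can build a countable structure by taking turns, each enlarging the finitely generated piece left by the other. Suppose the second player wants the outcome to be a given structure and the first wants to prevent this. If the pieces are finite linear orders, the second player obtains the rationals by always filling all gaps and adding new endpoints. The first player is free to do the same, and this is how she wins when the goal is any other order. So one strategy settles the game for every goal.

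In this note we use that symmetry to simplify the proof of the main theorem of Krawczyk and Kubi\'s~\cite{KK}. Let $M$ and $N$ be unions of countable chains of pieces. The theorem says that the second player can force a copy of $M$ exactly when $M$ is weakly injective, and that this happens exactly when the pieces form a weak \fra\ class with limit $M$. He can force the outcome to embed into $N$ exactly when such a limit exists and embeds into $N$. In all other cases the first player has a winning strategy. We prove these statements, together with everything collected in \cite[Cor.~7.1]{KK}, as Theorem~\ref{main} and Corollary~\ref{equiv}. Results of \cite{KK} are numbered as in the arXiv version.

Here are the rules. Let $\F$ be a class of finitely generated structures and let $\A$ be any class of structures. In the game $\BM{\A}$ the players \emph{Eve} and \emph{Odd} alternately choose the terms of a chain $A_0\le A_1\le\cdots$ in $\F$, where $\le$ is the substructure relation and Eve moves first. The union of the chain is the \emph{result}. Odd wins if the result is isomorphic to a member of $\A$, and Eve wins otherwise. We write $\sub{\U}$ for the class of structures that embed into some member of $\U$, and we omit braces around one-element classes.

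The proof in \cite{KK} rests on six infinite constructions: a strategy for Odd, two different strategies for Eve, a generic chain, a back-and-forth argument and a binary tree of plays (Theorems 3.3, 3.2, 6.1, 5.1, 5.5 and 6.2 there). Ours consists of three short lemmas and quotes no outside result. Lemma~\ref{steer} gives a strategy that either player may use, starting from a prescribed partial map. With it, Eve never has to find and exploit a defect of a wrong target, because she can build the right one instead. It also replaces the back-and-forth argument by a single play. Lemma~\ref{exist} builds the limit. Lemma~\ref{split} derives both negative results from one diagonal argument. No separate proof is needed that weak injectivity implies weak amalgamation.

\paragraph{Earlier work and sources of the ideas.}
The weak amalgamation property is due to Ivanov~\cite{Iv} and, independently, to Kechris and Rosendal~\cite{KR}. Prehomogeneity goes back to Pabion~\cite{Pab}. Other accounts of the limit were given by Kruckman~\cite{Kru} and by Kabluchko and Tent~\cite{KT}, using Baire category, and by Kubi\'s~\cite{KubCat}, using sequences in categories.

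The ingredients below have clear precedents. For Odd and the empty map, Lemma~\ref{steer} is \cite[Thm.~3.3]{KK}, which extends an argument of Kubi\'s~\cite{KubBM} for \fra\ classes. Playing two strategies against each other is the uniqueness proof of \cite[Prop.~2.2]{KK}, and the interchangeability of the players is familiar from Hodges' book~\cite{Hod}. Lemma~\ref{exist} is the construction of \fra~\cite{Fra}, adapted much as in \cite{KT,KubCat}. The splitting in Lemma~\ref{split} comes from \cite[Section~6]{KK}. Our contribution is the two-player, pointed form of the strategy and the observation that it makes the remaining constructions unnecessary.

\section{The setup}

We fix a nonempty class $\F$ of countable finitely generated structures of one signature, closed under isomorphisms. It need not be hereditary. The letters $A,B,C,V,X,Y$, possibly decorated, always stand for members of $\F$, and an \emph{extension} of a structure always means an extension in $\F$. By $\sF$ we denote the class of unions of countable chains in $\F$.\footnote{Strategies are defined with the axiom of choice. To make the moves range over a set, one may keep all their universes inside $\omega_1$.} Three obvious facts will be used.

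\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} Every embedding $A\to B$ extends to an isomorphism $A'\to B$ with $A'\ge A$. In other words, renaming the elements of $B$ turns the embedding into an inclusion.
\item\label{F2} A finitely generated substructure of the union of a chain lies in one term of the chain.
\item\label{F3} There are only countably many embeddings of a finitely generated structure into a countable one.
\end{enumerate}

The class $\F$ has the \emph{joint embedding property} (JEP) if any two of its members embed into a common member. We abbreviate ``countably many isomorphism types'' to CMT. A structure is \emph{$\F$-universal} if all members of $\F$ embed into it.

\section{Weak injectivity}

We first show what the players can do once a weakly injective structure is available.

\begin{definition}
Let $G\in\sF$ and let $e$ be a map from a subset of $B$ into $G$. We say that $B$ \emph{secures} $e$ if, for every $X\ge B$, the map $e$ extends to an embedding $X\to G$. The structure $G$ is \emph{weakly $\F$-injective} if it is $\F$-universal and every embedding $A\to G$ is secured by some $B\ge A$.
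\end{definition}

This is the definition of \cite{KK}, in the form (c) of their Proposition~3.1. If $B$ secures $e$, then so does every extension of $B$. If $G$ is $\F$-universal, then every member of $\F$ secures the empty map.

\begin{lemma}\label{steer}
Let $G$ be weakly $\F$-injective. Suppose that one of the players is to move and that the last move secures a map $e$. Then this player can play on so that $e$ extends to an isomorphism of the result onto $G$.
\end{lemma}

\begin{proof}
Write $G$ as the union of a chain $G_0\le G_1\le\cdots$ in $\F$, and put $e_0=e$. At turn $n=0,1,\dots$ our player faces a move $X_n$ that secures $e_n$. So $e_n$ extends to an embedding of $X_n$ into $G$, whose image lies in some $G_m$ with $m\ge n$. By \ref{F1}, this embedding extends to an isomorphism $e_{n+1}\colon Y_n\to G_m$ with $Y_n\ge X_n$. The player moves to an extension of $Y_n$ that secures $e_{n+1}$. The opponent's reply $X_{n+1}$ then secures $e_{n+1}$ too, so the procedure can continue.

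We have $e_n\subseteq e_{n+1}$ and $X_n\le Y_n\le X_{n+1}$, and the image of $e_{n+1}$ contains $G_n$. Hence $\bigcup_n e_n$ is an isomorphism of the result onto $G$.
\end{proof}

\begin{corollary}\label{both}
Let $G$ be weakly $\F$-injective. Then Odd has a winning strategy in $\BM{\A}$ if $G$ is isomorphic to a member of $\A$, and Eve has one otherwise. Moreover, every weakly $\F$-injective structure is isomorphic to $G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{steer} for the empty map, each player can force the result to be isomorphic to $G$ (Eve opens arbitrarily). This gives the first assertion. If $H$ is weakly $\F$-injective too, let Eve force $G$ and let Odd force $H$ in the same play.
\end{proof}

A structure $G$ is \emph{prehomogeneous} if for each finitely generated $S\le G$ there is a finitely generated $T$ with $S\le T\le G$ such that every embedding $T\to G$ agrees on $S$ with an automorphism of $G$.

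\begin{corollary}\label{prehom}
A structure $G\in\sF$ is weakly $\F$-injective if and only if it is $\F$-universal and prehomogeneous.
\end{corollary}

\begin{proof}
Let $G$ be weakly $\F$-injective and let $S\le G$ be finitely generated. Choose $A$ with $S\le A\le G$, and $B\ge A$ securing $\id A$. In particular, $\id A$ extends to an embedding $g\colon B\to G$. Put $T=g[B]$. Given an embedding $e\colon T\to G$, let Eve open with some $C\ge B$ securing $e\circ g$. Since $C$ also secures $\id A$, Eve can then apply Lemma~\ref{steer} to $\id A$ while Odd applies it to $e\circ g$. We get two isomorphisms $h_0\supseteq\id A$ and $h_1\supseteq e\circ g$ of the result onto $G$. The automorphism $h_1\circ h_0^{-1}$ agrees with $e$ on $A$.

Conversely, let $G$ be $\F$-universal and prehomogeneous, and let $e\colon A\to G$ be an embedding. Take $T$ for $S=e[A]$. By \ref{F2} we may enlarge $T$ to a member of $\F$, and by \ref{F1} we extend $e$ to an isomorphism $h\colon B\to T$. Given $X\ge B$, take any embedding $f\colon X\to G$. Then $f\circ h^{-1}$ agrees on $e[A]$ with an automorphism $\alpha$, so $\alpha^{-1}\circ f$ extends $e$. Thus $B$ secures $e$.
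\end{proof}

\section{Weak amalgamations and limits}

Next comes the condition on $\F$ that produces a weakly injective structure.

\begin{definition}
An extension $B\ge A$ is \emph{$A$-good} if for all embeddings $f\colon B\to X$ and $g\colon B\to Y$ there are embeddings $f'\colon X\to V$ and $g'\colon Y\to V$, for some $V$, such that $f'\circ f$ and $g'\circ g$ agree on $A$. The class $\F$ has the \emph{weak amalgamation property} (WAP) if every $A$ has an $A$-good extension. It is a \emph{weak \fra\ class} if it has JEP, CMT and WAP.
\end{definition}

\begin{lemma}\label{exist}
If $\F$ is a weak \fra\ class, then some $G\in\sF$ is weakly $\F$-injective.
\end{lemma}

\begin{proof}
Fix a countable set of representatives of the isomorphism types in $\F$. We build a chain $G_0\le G_1\le\cdots$ in $\F$ in which each $G_{k+1}$ is $G_k$-good. As soon as $G_{k+1}$ is chosen, we use \ref{F3} to list its embeddings into the representatives as $f_{k,0},f_{k,1},\dots$, allowing repetitions.

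Start with any $G_0$ and any $G_0$-good $G_1$. Given $G_n$ with $n\ge1$, write $n=2^k(2j+1)$. Then $k+1\le n$, so $f_{k,j}\colon G_{k+1}\to X$ has been listed and $G_{k+1}\le G_n$. Apply the goodness of $G_{k+1}$ to these two embeddings. After renaming, we get $V\ge G_n$ and an embedding $g\colon X\to V$ such that $g\circ f_{k,j}$ is the identity on $G_k$. Let $G_{n+1}$ be a $V$-good extension of $V$. It is $G_n$-good as well.

Put $G=\bigcup_n G_n$. Every pair $(k,j)$ has been treated, so for all $k$ and $X$:
\begin{enumerate}
\item[$(*)$] for each embedding $f\colon G_{k+1}\to X$ there is an embedding $g\colon X\to G$ such that $g\circ f$ is the identity on $G_k$.
\end{enumerate}
By JEP, any member of $\F$ embeds together with $G_1$ into some $X$, and hence into $G$ by $(*)$. Given an embedding $e\colon A\to G$, choose $k$ with $e[A]\le G_k$ and extend $e$ to an isomorphism $h\colon B\to G_{k+1}$. For $X\ge B$, apply $(*)$ to $f=h^{-1}$. The resulting $g$ satisfies $g(a)=g(h^{-1}(e(a)))=e(a)$ for $a\in A$. Thus $B$ secures $e$.
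\end{proof}

This structure, unique by Corollary~\ref{both}, is the \emph{limit} of $\F$.

\section{Failure of weak amalgamation}

Without WAP, Eve has two incompatible answers at every turn, and an embedding of her first move can survive at most one of them.

\begin{lemma}\label{split}
Suppose $\F$ fails WAP, and let $\U\subseteq\sF$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item If $\U$ is countable, then Eve has a winning strategy in $\BM{\sub{\U}}$.
\item If $|\U|<2^{\aleph_0}$, then Odd has no winning strategy in $\BM{\sub{\U}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A$ with no $A$-good extension. By \ref{F1}, for each $B\ge A$ we can fix $B^0,B^1\ge B$ such that no embeddings of $B^0$ and $B^1$ into a common member of $\F$ agree on $A$. Let $E$ be the set of all embeddings $e\colon A\to U$ with $U\in\U$, each taken together with its codomain. By \ref{F3} we have $|E|\le|\U|\cdot\aleph_0$, and by \ref{F2} no $e\in E$ extends to both $B^0$ and $B^1$.

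Let Eve open with $A$ and answer each move $B$ of Odd by $B^0$ or $B^1$. If Odd wins the play, then some $e\in E$ extends to the result, and hence to every move. Call such an $e$ a \emph{witness} of the play.

(a) List $E$ as a finite or infinite sequence $e_0,e_1,\dots$. As her $n$th answer Eve picks a $B^i$ to which $e_n$ does not extend (either one, if the list has ended). The play has no witness, so she wins.

(b) Suppose Odd follows a winning strategy. Each $t\in2^\omega$ determines a play, in which Eve's $n$th answer is $B^{t(n)}$, and this play has a witness. The plays given by $s\ne t$ coincide up to some move $B$, followed by $B^0$ in one and by $B^1$ in the other. So they have no common witness. Hence $2^{\aleph_0}\le|E|\le|\U|\cdot\aleph_0$, a contradiction.
\end{proof}

\section{The dichotomy}

We now assemble the theorem of Krawczyk and Kubi\'s.

\begin{theorem}\label{main}
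Let $\F$ be a nonempty class of countable finitely generated structures, closed under isomorphisms.
\begin{enumerate}[label={\rm(\arabic*)},itemsep=2pt]
\item If $\F$ is a weak \fra\ class, then up to isomorphism there is exactly one weakly $\F$-injective $G\in\sF$. It is also the only $\F$-universal prehomogeneous member of $\sF$. For every structure $W$, Odd has a winning strategy in $\BM{W}$ if $W\cong G$, and in $\BM{\sub W}$ if $G$ embeds into $W$. In each of the two games Eve has a winning strategy otherwise.
\item If $\F$ is not a weak \fra\ class, then for every $W\in\sF$ Eve has a winning strategy in $\BM{\sub W}$. The same strategy wins $\BM{W}$.
\item If Odd has a winning strategy in $\BM{\sub{\U}}$ for some $\U\subseteq\sF$ with $|\U|<2^{\aleph_0}$, then $\F$ has WAP. So {\rm(1)} applies if $\F$ also has JEP and CMT.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{exist} together with Corollaries~\ref{both} and~\ref{prehom}. Part (3) is Lemma~\ref{split}(b). For (2), if some member of $\F$ does not embed into $W$, then Eve wins by opening with it. Otherwise $\F$ has JEP by \ref{F2}, and CMT because $W$ is countable. So $\F$ fails WAP, and Lemma~\ref{split}(a) applies.
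\end{proof}

\begin{corollary}\label{equiv}
For $G\in\sF$ the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $G$ is weakly $\F$-injective.
\item Odd has a winning strategy in $\BM{G}$.
\item Eve has no winning strategy in $\BM{G}$.
\item $\F$ is a weak \fra\ class and $G$ is its limit.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{both} gives (a)$\Rightarrow$(b), while (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are trivial. Assume (c). Then $\F$ is a weak \fra\ class by Theorem~\ref{main}(2), and $G$ is isomorphic to its limit by Theorem~\ref{main}(1).
\end{proof}

If $G\notin\sF$, then Eve wins every play of $\BM{G}$, so this game is determined for all $G$.

\section{Final remarks}

The proof of the main theorem is complete. We close by recovering the supplementary facts about limits from \cite[Section~5]{KK}.

\begin{proposition}
Let $G$ be the limit of a weak \fra\ class $\F$. If $B$ is $A$-good and $f\colon B\to G$ is an embedding, then $B$ secures $f\rest A$.
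\end{proposition}

\begin{proof}
Let $C\ge B$ secure $f$, and let $X\ge B$. By goodness and renaming, there are $V\ge C$ and an embedding $g\colon X\to V$ that is the identity on $A$. Extend $f$ to an embedding $V\to G$ and compose it with $g$.
\end{proof}

In particular, every $A$-good $B$ with $A\le B\le G$ secures $\id A$. It can therefore serve as $T$ in the proof of Corollary~\ref{prehom}, with $g=\id B$. This is \cite[Thm.~5.5]{KK}.

Next, let $X_0\le X_1\le\cdots$ be a chain in which each $X_{n+1}$ is $X_n$-good. Starting from any embedding $f_0\colon X_1\to G$, the proposition yields embeddings $f_n\colon X_{n+1}\to G$ such that $f_{n+1}$ agrees with $f_n$ on $X_n$. The union of the maps $f_n\rest X_n$ embeds $\bigcup_n X_n$ into $G$. This is \cite[Thm.~5.3]{KK}.

Finally, recall that the \emph{age} of $G$ is the class of finitely generated structures embeddable into $G$. A subclass is \emph{cofinal} if each member of the age embeds into a member of the subclass. By \ref{F2} and universality, a weak \fra\ class is cofinal in the age of its limit. Conversely, let $G$ be countable and weakly injective with respect to its age, and let $\F$ be cofinal in that age. Every securing extension can then be enlarged to a member of $\F$. Applying this to inclusions, we see that each finitely generated substructure of $G$ lies in a substructure that belongs to $\F$. Hence $G\in\sF$ and $G$ is weakly $\F$-injective, so $\F$ is a weak \fra\ class by Corollary~\ref{equiv}. This is the remaining part of \cite[Thm.~5.1]{KK}.

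\end{document}
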